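# Semi-Random Balanced Cut at the Planted Value in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the semi-random model of Makarychev, Makarychev and Vijayaraghavan. Each pair across a hidden balanced partition $(A,B)$ is an edge with probability $\eta$, after which an adversary adds edges inside the sides and deletes edges between them. Known algorithms find a cut with sides of size $\Omega(n)$ and value $O(\eta n^2)$. They need $\eta n\gtrsim\sqrt{\log n}\,(\log\log n)^2$ in polynomial time, and $\eta n\gtrsim\log^2 n\,(\log\log n)^2$ in almost-linear time.

For every fixed $\varepsilon>0$ we attain the value $(1+\varepsilon)\eta|A||B|$, whose leading constant is optimal. When $\eta n\gtrsim\log^2 n\log\log n$, we do so in time $\tilde O(m+n)$ with exactly the planted side sizes. When $\eta n\gtrsim\sqrt{\log n}$, we do so in time $O((m+n)^{1+\varepsilon})$ with sizes correct up to $\varepsilon n$. The main step removes from the graph a weighted subgraph that is essentially no denser than $\eta$ across any cut, yet contains almost all of the planted cut. Assuming a recent hardness result for sparsest cut, we also show that some lower bound on $\eta$ is necessary.

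## 1 Introduction

The balanced cut problem asks to split a graph into two large pieces while cutting few edges. It is a basic step in clustering and in divide-and-conquer algorithms. The best known approximation ratio is $O(\sqrt{\log n})$ if the balance may be relaxed [ARV09], and $O(\log n)$ if it may not [Räc08].

**Beyond worst-case instances.** Better guarantees are possible when the edges between clusters are noise. Makarychev, Makarychev and Vijayaraghavan [MMV12] proposed a model that assumes only this and leaves the clusters arbitrary. The hidden partition need not be recoverable, so the benchmark is the expected size of the random cut. They came within a constant factor of it in polynomial time. Cohen-Addad, d'Orsi and Mousavifar [CdM24] reduced the time to almost linear, at the price of a higher density.

Both algorithms lose a constant factor in value and another in balance. Both also need a density above what the worst-case ratio would suggest. We ask: *can one match the planted cut itself, in value and in balance, and how fast?*

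### 1.1 Results

**Model 1.1** ([MMV12, CdM24]). Let $\eta\in(0,1)$.

1. The adversary partitions $V=[n]$ into $A$ and $B$.
2. Each pair in $A\times B$ becomes an edge independently with probability $\eta$.
3. Having seen these edges, the adversary adds any edges inside $A$ and inside $B$, and deletes any edges between $A$ and $B$.

A partition is *$a$-balanced* if both sides have at least $an$ vertices. We write $m$ for the number of edges.

**Theorem 1.2.** Fix $\varepsilon\in(0,1)$, and let $G$ be generated by Model 1.1 with any $\eta$. Given $G$ and $|A|$, a randomized algorithm finds, with probability $1-o(1)$, a set $S$ with
$$|E(S,\bar S)|\le \eta|A||B|+\varepsilon\eta n^2+O_\varepsilon(\rho n)$$
in each of the following settings.

1. $\rho=\log^2 n\log\log n$, the size is $|S|=|A|$, and the time is $\tilde O(m+n)$.
2. $\rho=\sqrt{\log n}$, the size satisfies $\big||S|-|A|\big|\le\varepsilon n$, and the time is $O((m+n)^{1+\varepsilon})$.
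3. $\rho=\log n$, the size is $|S|=|A|$, and the time is polynomial.

It is enough to know that $(A,B)$ is $a$-balanced, without knowing $|A|$. The output is then $a$-balanced in settings 1 and 3, and $(a-\varepsilon)$-balanced in setting 2.

For constant $a$, the results compare as follows. Constants in our rows depend on $a$ and $\varepsilon$, and we take $m\ge n$.

| | $\eta n$ at least of order | Cut value | Side sizes | Time |
|---|---|---|---|---|
| [MMV12] | $\sqrt{\log n}\,(\log\log n)^2$ | $O(\eta n^2)$ | $\Omega(n)$ | polynomial |
| [CdM24] | $\log^2 n\,(\log\log n)^2$ | $O(\eta n^2)$ | $\Omega(n)$ | $m^{1+o(1)}$ |
| Setting 1 | $\log^2 n\log\log n$ | $(1+\varepsilon)\eta\lvert A\rvert\lvert B\rvert$ | exact | $\tilde O(m)$ |
| Setting 2 | $\sqrt{\log n}$ | $(1+\varepsilon)\eta\lvert A\rvert\lvert B\rvert$ | $\pm\varepsilon n$ | $m^{1+\varepsilon}$ |
| Setting 3 | $\log n$ | $(1+\varepsilon)\eta\lvert A\rvert\lvert B\rvert$ | exact | polynomial |

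Setting 1 improves on [CdM24] in every column, and setting 2 improves on [MMV12] in every column. If $\eta n=\omega(\sqrt{\log n})$, letting $\varepsilon$ tend to zero slowly in setting 2 gives value $(1+o(1))\eta|A||B|$ in time $m^{1+o(1)}$.

The leading constant is optimal. The adversary can produce the random graph $G(n,\eta)$. When $\eta n\to\infty$, a Chernoff bound and a union bound show that every cut of that graph has at least $\eta|S||\bar S|-o(\eta n^2)$ edges.

One would also like to drop the additive term. Our second result rules this out, conditionally on a gap theorem from the recent preprints [Ope26, Bon26], which we quote as Statement C.2.

**Theorem 1.3.** Assume Statement C.2 and $\mathsf{NP}\not\subseteq\mathsf{BPP}$. For all $C\ge1$ and $b\in(0,1/2)$ there is a constant $d>0$ with the following property. In Model 1.1 with $\eta=d/n$ and a $10^{-5}$-balanced partition, no randomized polynomial-time algorithm finds a $b$-balanced cut of value at most $C\eta n^2$ with probability $2/3$ against every adversary.

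Under these assumptions, the term $O_\varepsilon(\rho n)$ in Theorem 1.2 cannot be replaced by $o(n)$.

**Generalizations.** Our reduction treats the worst-case algorithm as a black box, so any better worst-case ratio lowers the required density. The underlying decomposition also works for planted partitions with any number of parts (Remark 4.7).

### 1.2 Related Research

In the model of Feige and Kilian [FK01], a monotone adversary acts on a stochastic block model. The random edges inside the clusters then allow recovery of the partition, whereas Model 1.1 has no such edges. The PIE model [MMV14] allows any permutation-invariant cut and admits the bound $O(|E_{\rm random}|)+n\,\mathrm{polylog}\,n$. We do not treat that model.

The plan of deleting the long edges of an embedding, so that a worst-case algorithm can finish, is the *hidden solution sparsification* of [MMV12], which builds on [KMM11]. Matrix multiplicative weights [AK16, Ste10] were first applied to Model 1.1 in [CdM24]. We adopt both ideas. Our random cells are the locality-sensitive hash of [DIIM04], and our attraction–repulsion update resembles t-SNE [vdMH08]. The worst-case algorithms we call are from [Räc08, She09, ADK25, KS26].

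## 2 Techniques

This section is an informal overview.

**Earlier algorithms.** The algorithms of [MMV12, CdM24] solve the balanced cut SDP, delete long edges, carve out dense balls, and repeat at a finer scale. These steps lose constant factors. The SDP value itself can be half the planted value [MMV12], so we do not round against it.

**A decomposition in place of rounding.** We compute weights $p_e\in[0,1]$ with two properties. Every cut has $p$-weight at most $\eta|S||\bar S|+\varepsilon\eta n^2$, and the planted cut has almost no weight under $1-p$. A worst-case algorithm run on $1-p$ then returns a cut that is cheap under $1-p$. Whichever cut it returns, the first property bounds the rest of the cost.

**Attraction and repulsion at a random scale.** A no-regret learner maintains an embedding and competes with the planted cut. In each round we hash the points into cells at a random scale. Inside each cell, long edges attract their endpoints and all pairs repel with strength about $\eta$.

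We choose the scale so that a pair at large squared distance $\ell$ shares a cell with probability proportional to $1/\ell$. Every long edge then costs the learner about one unit, whatever its length, and every pair refunds at most $\eta$. For the planted cut, repulsion outweighs attraction, because its edges have density at most about $\eta$ in each cell. It gains further for each planted edge that is short. A single regret inequality thus shows both that long edges are few and that planted edges are long.

**Small cells.** An adaptively chosen small cell can contain far more than an $\eta$ fraction of its cross pairs as planted edges. We compensate by increasing the repulsion in a cell $P$ by a small multiple of $\eta\sqrt{n/|P|}$. Hashing in four dimensions makes this affordable. The uncovered part of the planted cut can then be as small as $O_\varepsilon(n)$, which removes the $(\log\log n)^2$ factor from the density.

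**Controlling every cut.** A second learner looks for cuts across which the long edges are too dense. Its embedding sets the prices of pairs in the first learner's feedback.

**Remark 2.1** (The remaining range of densities). We do not determine whether value $O(\eta n^2)$ is attainable for $1\le\eta n\ll\sqrt{\log n}$. There is an obstacle. By Lemma C.1, the model with $\eta=d/n$ and $d\ge1$ contains every graph with an $a$-balanced cut that is a matching of at most $a^2n/8$ edges. For matchings of linear size, such an algorithm would find a balanced cut within a factor $O(d)$ of the matching. We know no bound better than $O(\sqrt{\log n})$ for that worst-case problem.

### 2.1 Perspective

The decomposition uses no flows, triangle inequalities or balance constraints. All the worst-case difficulty is left in a graph whose planted cut can be made to have weight $O_\varepsilon(n)$. The polylogarithmic factors in our running time are large, and we make no claim of practicality.

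## 3 Organization and notation

Section 4 gives the algorithm and proves Theorem 1.2. Appendix A covers multiplicative weights and the worst-case algorithms. Appendix B constructs the oracle, and Appendix C proves Theorem 1.3. As in [CdM24], running times count arithmetic operations, and $\tilde O$ hides powers of $\log n$. Logarithms are natural.

**Graphs.** Let $\mathcal K$ be the set of all unordered pairs of vertices. For weights $c$ on pairs, $c(F)$ is the total weight of $F\subseteq\mathcal K$, and $c(S,T)$ is the weight between $S$ and $T$. Put $L_{ij}=(e_i-e_j)(e_i-e_j)^{\mathsf T}$ and $L_F=\sum_{ij\in F}L_{ij}$. Throughout, $d=\eta n$ and $\alpha=\eta n^2$.

**Vectors and matrices.** An *embedding* is a list of vectors $v_1,\dots,v_n$ with $\sum_i\|v_i\|^2=n/4$. Its Gram matrix $Y$ satisfies $\langle L_{ij},Y\rangle=\|v_i-v_j\|^2$ and $\langle L_{\mathcal K},Y\rangle\le n^2/4$. For $S\subseteq V$, let $x_S$ equal $1/2$ on $S$ and $-1/2$ elsewhere. Then $x_S^{\mathsf T}L_Fx_S$ counts the pairs of $F$ cut by $S$.

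A *feedback matrix of width $\zeta$* is a difference $L^+-L^-$ of Laplacians of nonnegatively weighted graphs, each of spectral norm at most $\zeta$.

## 4 A fast algorithm for semi-random balanced cut

We use only one property of the planted cut.

**Definition 4.1** (Thin cut). A partition $(A,B)$ is *$\eta$-thin* in $G$ if, for all $s\in[n]$, all $\theta\in(0,1]$, and all $S\subseteq A$, $T\subseteq B$ with $|S|,|T|\le s$,
$$|E(S,T)|\le\Big(1+\theta\sqrt{n/s}\Big)\eta|S||T|+\frac{12s}{\theta}.\tag{1}$$

**Theorem 4.2** (Decomposition). There are an absolute constant $C_0$ and a randomized algorithm with the following guarantee. The input is a graph $G$ and parameters $\varepsilon\in(0,1)$, $\tau\ge1$ and $\eta$ with $\eta n\ge C_0\tau\varepsilon^{-16}$. In time $(m+n)\,\mathrm{poly}(\tau\varepsilon^{-1}\log n)$, the algorithm outputs $p:E\to[0,1]$. For every fixed $\eta$-thin partition $(A,B)$, with probability $1-O(n^{-10})$:

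1. $p(S,\bar S)\le\eta|S||\bar S|+\varepsilon\alpha$ for all $S\subseteq V$;
2. $\sum_{e\in E(A,B)}(1-p_e)\le\alpha/\tau$.

The theorem applies to Model 1.1 because random cuts are thin at every density.

**Lemma 4.3.** In Model 1.1, with probability at least $1-n^{-2}$, the partition $(A,B)$ is $\eta'$-thin for all $\eta'\ge\eta$.

*Proof.* Thinness survives the adversary's changes and any increase of $\eta$, so consider the random edges alone. Fix $s,S,T$. Put $q=n/s$, $\mu=\eta|S||T|$ and $X=|E(S,T)|$. For $\lambda>0$ we have $\mathbb E e^{\lambda X}\le\exp((e^\lambda-1)\mu)\le\exp(\lambda e^\lambda\mu)$. Hence
$$\Pr\Big[X>e^\lambda\mu+\frac{4s\log(eq)}{\lambda}\Big]\le(eq)^{-4s}.$$
Take $e^\lambda=1+\theta\sqrt q$. By concavity and $(1+\sqrt q)^3\ge eq$,
$$\lambda\ge\theta\log(1+\sqrt q)\ge\tfrac\theta3\log(eq).$$
So (1) fails with probability at most $(eq)^{-4s}$. The failure events for different $\theta$ are nested, so the same bound holds for their union. There are at most $(eq)^{2s}$ choices of $(S,T)$, and
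$$\sum_{s=1}^n\Big(\frac{s}{en}\Big)^{2s}\le n^{-2}\sum_{s\ge1}s^2e^{-2s}\le n^{-2}.\qquad\square$$

### 4.1 The algorithm

We need three lemmas. The first is a standard fast form of matrix multiplicative weights, proved in Appendix A.1.

**Lemma 4.4** (Learner). Let $\beta\in(0,1)$, $\zeta>0$ and $T=\lceil10\beta^{-2}\log n\rceil$. There is a randomized algorithm that, in each round $t=1,\dots,T$, outputs an embedding with Gram matrix $Y_t$ and then receives any feedback matrix $M_t$ of width $\zeta$. With probability at least $1-n^{-10}$, for all $S\subseteq V$,
$$\frac1T\sum_t\big(\langle M_t,Y_t\rangle-x_S^{\mathsf T}M_tx_S\big)\le\beta\zeta n.$$
The embeddings have dimension $\mathrm{poly}(\beta^{-1}\log n)$. The total work is $\mathrm{poly}(\beta^{-1}\log n)$ vector operations and matrix-vector products with the $M_t$.

To prove Theorem 4.2, we assume $\varepsilon\le1/100$ and $d\ge10^5\tau\varepsilon^{-16}$, and obtain property 1 with $8\varepsilon$ in place of $\varepsilon$. Rescaling $\varepsilon$ then gives the theorem. Set
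$$\delta=\frac{\varepsilon^2}{2\tau},\qquad D=\Big\lceil\frac d\delta\Big\rceil,\qquad\Lambda=9\varepsilon^{-6},\qquad\zeta=\frac{4\Lambda d}{\delta},\qquad\beta=\frac{\varepsilon\delta^2}{120\Lambda}.$$
These choices give
$$\beta\zeta n=\frac{\varepsilon\delta\alpha}{30},\qquad\frac{24\Lambda^2n}{\varepsilon}\le\frac{\varepsilon\delta\alpha}{15},\qquad24n\le\delta\alpha.\tag{2}$$

> **Algorithm 1.** Start two copies of the learner with parameters $\beta,\zeta$. In each of the $T$ rounds:
>
> 1. Obtain an embedding $(v_i)$ with Gram matrix $Y$ from the first learner, and an embedding $(z_i)$ with Gram matrix $Z$ from the second.
> 2. Call an edge $ij$ *long* if $\|v_i-v_j\|^2\ge\delta/\varepsilon$, and *short* otherwise. Greedily choose a maximal set $F$ of long edges with maximum degree at most $D$.
> 3. Let $U=\{i:\|z_i\|^2>1/\varepsilon\}$. Let $F'$ consist of the edges of $F$ with no endpoint in $U$.
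> 4. Give the first learner the matrix $M$ of Lemma 4.5. Give the second learner $N=\eta L_{\mathcal K}-L_{F'}$.
>
> Return $p$, where $p_e$ is the fraction of rounds in which $e\in F$.

The matrix $N$ has width $\zeta$, because $\|\eta L_{\mathcal K}\|=d$ and $\|L_{F'}\|\le2D\le4d/\delta$. The next lemma is the main technical step. It is proved in Appendix B.

**Lemma 4.5** (Oracle). There is an absolute constant $c_0\ge1/15$ with the following property. In each round there are prices $\bar c_{ij}\ge\varepsilon$ on $\mathcal K$ and a random feedback matrix $M$ of width $\zeta$ such that
$$\bar c(F)\ge\langle L_{F'},Z\rangle+|F\setminus F'|,\qquad\eta\,\bar c(\mathcal K)\le\eta\langle L_{\mathcal K},Z\rangle+\varepsilon\alpha.\tag{3}$$
Moreover, let $(A,B)$ be $\eta$-thin and let $Q$ be the set of short edges in $E(A,B)$. Then
$$\mathbb E\big[\langle M,Y\rangle-x_A^{\mathsf T}Mx_A\big]\ge c_0\delta\Big((1-\varepsilon)\bar c(F)-\eta\,\bar c(\mathcal K)+\frac{\varepsilon^2}{2\delta}|Q|-4\varepsilon\alpha\Big).\tag{4}$$
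Sampling $M$, and multiplying it by a vector, take time $(m+n)\,\mathrm{poly}(\beta^{-1}\log n)$.

The last lemma collects the worst-case algorithms. It is proved in Appendix A.2.

**Lemma 4.6.** Let $w$ be polynomially bounded nonnegative integer edge weights. Suppose we are given $r$ and $|A|$ for an unknown set $A$ with $w(A,\bar A)\le r$. In each setting of Theorem 1.2, within the stated time and with probability $1-o(1)$, we can find a set $S$ of the stated size with $w(S,\bar S)\le\rho'r$, where $\rho'=O_\varepsilon(\rho)$.

**Proof of Theorem 4.2.** The running time follows from Lemmas 4.4 and 4.5. Write $\operatorname{avg}$ for the average over rounds, and put $\Delta=\langle M,Y\rangle-x_A^{\mathsf T}Mx_A$.

The first learner guarantees $\operatorname{avg}\Delta\le\beta\zeta n$. Also $|\Delta|\le\zeta n/2$ in every round. By the Azuma–Hoeffding inequality, except with probability $n^{-10}$, the conditional expectations of $\Delta$ therefore have average at most $2\beta\zeta n$. By (2), this is at most $c_0\delta\cdot\varepsilon\alpha$. Combining with (4),
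$$\operatorname{avg}\Big[(1-\varepsilon)\bar c(F)+\frac{\varepsilon^2}{2\delta}|Q|\Big]\le\operatorname{avg}\big[\eta\,\bar c(\mathcal K)\big]+5\varepsilon\alpha.\tag{5}$$
By (3), the right side is at most $(1/4+6\varepsilon)\alpha\le0.31\alpha$. It follows that
$$\operatorname{avg}\bar c(F)\le\frac\alpha2,\qquad\operatorname{avg}|Q|\le\frac{\delta\alpha}{\varepsilon^2},\qquad\operatorname{avg}\big[\bar c(F)-\eta\,\bar c(\mathcal K)\big]\le6\varepsilon\alpha.\tag{6}$$

*Property 1.* In any round, the number of edges of $F$ cut by $S$ is at most
$$x_S^{\mathsf T}L_{F'}x_S+|F\setminus F'|=\eta|S||\bar S|-x_S^{\mathsf T}Nx_S+|F\setminus F'|.$$
Average over rounds, and apply the second learner's guarantee, then (3), then (6). For all $S$ simultaneously,
$$\begin{aligned}p(S,\bar S)-\eta|S||\bar S|&\le\operatorname{avg}\big[-\langle N,Z\rangle+|F\setminus F'|\big]+\beta\zeta n\\&\le\operatorname{avg}\big[\bar c(F)-\eta\,\bar c(\mathcal K)\big]+2\varepsilon\alpha\\&\le8\varepsilon\alpha.\end{aligned}$$

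*Property 2.* Let $W$ be the set of vertices of degree $D$ in $F$. By maximality of $F$, every edge of $E(A,B)\setminus F$ lies in $Q$ or touches $W$. Since all prices are at least $\varepsilon$,
$$\operatorname{avg}|W|\le\frac{2\operatorname{avg}\bar c(F)}{\varepsilon D}\le\frac{\delta n}{\varepsilon}.$$
Apply (1) with $s=n$ and $\theta=1$ to the pairs $(W\cap A,B)$ and $(A,W\cap B)$. This shows that at most $2d|W|+24n$ edges of $E(A,B)$ touch $W$. By (2) and (6),
$$\sum_{e\in E(A,B)}(1-p_e)=\operatorname{avg}|E(A,B)\setminus F|\le\delta\alpha\Big(\frac1{\varepsilon^2}+\frac2\varepsilon+1\Big)\le\frac{2\delta\alpha}{\varepsilon^2}=\frac\alpha\tau.\qquad\square$$

**Proof of Theorem 1.2.** Suppose first that $\eta$ is known. Take $\rho'\ge1$ from Lemma 4.6, and put
$$\tau=\rho'/\varepsilon,\qquad\eta_0=C_0\tau\varepsilon^{-16}/n,\qquad\eta'=\max(\eta,\eta_0).$$
By Lemma 4.3, Theorem 4.2 applies with density $\eta'$. It runs in time $\tilde O(m+n)$, since $\tau$ is polylogarithmic.

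Apply Lemma 4.6 to the integer weights $w=T(1-p)$ with $r=T\eta'n^2/\tau$. The resulting set $S$ satisfies
$$|E(S,\bar S)|=p(S,\bar S)+\frac{w(S,\bar S)}T\le\eta'|S||\bar S|+2\varepsilon\eta'n^2\le\eta'|A||B|+3\varepsilon\eta'n^2.$$
The last step uses $\big||S|-|A|\big|\le\varepsilon n$. Since $\eta'\le\eta+O_\varepsilon(\rho/n)$, rescaling $\varepsilon$ gives the stated bound.

If $\eta$ is unknown, try the $O(\varepsilon^{-1}\log n)$ values $\eta'=(1+\varepsilon)^j\eta_0$, up to the first that exceeds $1$. Return the best cut of admissible size. The case of unknown $|A|$ is treated at the end of Appendix A.2. $\square$

**Remark 4.7** (More than two parts). Suppose the planted partition has any number of parts, and pairs in different parts are edges with probability $\eta$ before the adversary acts. Then property 2 holds for all edges between parts, with bound $4\alpha/\tau$ and probability $1-O(n^{-2})$.

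Indeed, each fixed grouping of the parts into two sides is an instance of Model 1.1, so it violates property 2 with probability $O(n^{-2})$. If the uncovered weight between parts exceeds $4\alpha/\tau$, a uniformly random grouping cuts half of it in expectation. That grouping then violates property 2 with probability at least $1/3$.

## A Background

### A.1 The matrix multiplicative weights method

We use the following regret bound [AK16]. Let $H_1,\dots,H_T$ be symmetric matrices of norm at most $1$, let $\beta\le1$, and let $P_t$ be $\exp(-\beta\sum_{s<t}H_s)$ scaled to trace $1$. Then
$$\sum_t\langle H_t,P_t\rangle\le\lambda_{\min}\Big(\sum_tH_t\Big)+\beta T+\frac{\log n}\beta.$$

*Proof of Lemma 4.4.* We follow [AK16, Ste10]. Take $H_t=M_t/\zeta$ and $X_t=\frac n4P_t$. Since $\|x_S\|^2=n/4$, the regret bound gives the desired inequality for the matrices $X_t$, with error $\beta\zeta n/2$.

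The matrix $-\frac\beta2\sum_{s<t}H_s$ has norm at most $\beta T/2$. Let $R_t$ be the Taylor polynomial of its exponential, of degree $O(\beta T+\log(1/\beta))$. For a suitable constant, $R_t^2$ is within a factor $1\pm\beta/10$ of $\exp(-\beta\sum_{s<t}H_s)$ in the semidefinite order.

Let $\Phi_t$ be a fresh Gaussian matrix with $O(\beta^{-2}\log(nT))$ rows, suitably normalized. Output the columns of $\Phi_tR_t$, scaled to form an embedding. By the Johnson–Lindenstrauss lemma, except with probability $n^{-10}$ over all rounds, $\Phi_t$ preserves the squared norms of all vectors $R_te_i$ and $R_t(e_i-e_j)$ up to a factor $1\pm\beta/10$.

In that case $\langle L_{ij},Y_t\rangle=(1\pm\beta)\langle L_{ij},X_t\rangle$ for all pairs. Writing $M_t=L^+-L^-$, we get
$$|\langle M_t,Y_t-X_t\rangle|\le\beta\langle L^++L^-,X_t\rangle\le\beta\zeta n/2.$$
Each row of $\Phi_tR_t$ is computed with $\mathrm{poly}(\beta^{-1}\log n)$ matrix-vector products. $\square$

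### A.2 Worst-case algorithms

We use three results for graphs with polynomially bounded integer weights $w$. The randomized algorithms succeed with high probability.

**(W1)** [ADK25, Theorem 1.1]; see also [HMR25]. In time $\tilde O(m+n)$ one can build a weighted tree whose nodes include $V$, with the following property. For every $S\subseteq V$, the minimum tree cut separating $S$ from $\bar S$ has weight between $w(S,\bar S)$ and $O(\log^2n\log\log n)\,w(S,\bar S)$. The tree's edge weights are cut values of the graph.

**(W2)** [She09, CKL+22], in the form of [KS26, Theorem 1]. For constants $c\in(0,1/2)$ and $\varepsilon>0$ there are a constant $c'>0$ and a ratio $\rho_0=O(\sqrt{\log n})$ such that the following holds. In time $O((m+n)^{1+\varepsilon})$ one can find a $c'$-balanced cut of weight at most $\rho_0$ times that of the best $c$-balanced cut.

**(W3)** [Räc08]. Minimum bisection has a polynomial-time $O(\log n)$-approximation.

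*Proof of Lemma 4.6.*

*Setting 1.* By (W1), it suffices to approximate, within a constant factor, the cheapest two-colouring of the tree in which exactly $|A|$ nodes of $V$ are red. We use dynamic programming with approximate $(\min,+)$-convolution; compare [BKW19].

Build a top tree [AHLT05]. This is a binary hierarchy of height $h=O(\log n)$. Each cluster is a subtree with at most two boundary nodes, and is either a single edge or the union of two edge-disjoint clusters sharing a node. For each cluster, each colouring of its boundary, and each $j$, tabulate the least cost of a colouring with $j$ red non-boundary nodes of $V$. A parent's table is obtained from its children's tables by $O(1)$ shifts, minima and $(\min,+)$-convolutions.

After each merge, round every positive finite entry up to a power of $1+1/h$. The total loss is a factor of at most $(1+1/h)^h\le e$. Each table has polylogarithmically many distinct values, so a convolution reduces to one Boolean convolution per pair of values. With the fast Fourier transform, each level takes time $\tilde O(m+n)$. A colouring is recovered from the top down, by scanning the possible splits at each cluster.

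*Setting 2.* Start from the partition $\{V\}$ and put $c=\varepsilon/2$. While some unfrozen part $P$ has more than $\varepsilon n/2$ vertices, run (W2) on the graph induced by $P$. Split $P$ if the result is $c'$-balanced and has weight at most $\rho_0r$. Otherwise freeze $P$.

Every part has at least $c'\varepsilon n/2$ vertices, so there are at most $2/(c'\varepsilon)$ parts. The total weight between them is $O_\varepsilon(\rho_0r)$.

Since $w(A,\bar A)\le r$, each frozen part $P$ has fewer than $c|P|$ vertices on its minority side. Let $X$ be the union of the frozen parts. Those with a majority in $A$ have total size within $\varepsilon n/2$ of $|A\cap X|$. The unfrozen parts have size at most $\varepsilon n/2$ each, so some of them have total size within $\varepsilon n/2$ of $|A\setminus X|$. Thus some union of parts has size within $\varepsilon n$ of $|A|$. We find one by trying all $O_\varepsilon(1)$ unions.

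*Setting 3.* By symmetry assume $|A|\le n/2$. Add a separate path on $n-2|A|$ new vertices, with edges too heavy to be cut, and apply (W3). The side containing the path has exactly $|A|$ original vertices. $\square$

**Unknown side sizes.** Suppose that in Theorem 1.2 only $a$ is known. In setting 1, the final table gives, for every $k$, an upper bound $b_k$ on the $w$-weight of a recoverable cut with $|S|=k$. Choose $k\in[an,(1-a)n]$ minimizing $\eta'k(n-k)+b_k/T$. In setting 2, take the $(a-\varepsilon)$-balanced union of parts with the smallest cut in $G$. In setting 3, try every admissible size. In each case, the bound on the chosen cut is no worse than the bound proved for known $|A|$.

## B The oracle

We prove Lemma 4.5. Fix a round, and write $\ell_{ij}=\|v_i-v_j\|^2$.

### B.1 Prices and cells

**Prices.** Let $g$ be a standard Gaussian vector and let $H=\varepsilon^{-3}$. Let $h_i$ be $\langle g,z_i\rangle$ clipped to $[-H,H]$. Define
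$$c_{ij}=(h_i-h_j)^2+\mathbf 1_U(i)+\mathbf 1_U(j)+\varepsilon,\qquad\bar c_{ij}=\mathbb E\,c_{ij}.$$

**Lemma B.1.** The prices $\bar c$ satisfy (3). For every $g$ there is a nonnegative measure $\nu$ on pairs of subsets of $V$, of total mass at most $\Lambda$, such that for all $i,j$,
$$c_{ij}=\int\mathbf 1_S(i)\mathbf 1_T(j)\,d\nu(S,T).$$
In particular, $c_{ij}\le\Lambda$.

*Proof.* Clipping is a contraction, so $\mathbb E(h_i-h_j)^2\le\|z_i-z_j\|^2$. Also $|U|\le\varepsilon n/4$. Summing over pairs gives the second inequality of (3).

For the first inequality, note that $\bar c_{ij}\ge1$ if $ij$ touches $U$. Now let $i,j\notin U$. Since $(|y|-H)_+\le y^2/(4H)$ and $\|z_i\|^2\le1/\varepsilon$, the $L^2$ distance between $h_i$ and $\langle g,z_i\rangle$ is at most $1/(2\varepsilon H)$. The same holds for $j$. As $\|z_i-z_j\|\le2/\sqrt\varepsilon$,
$$\mathbb E(h_i-h_j)^2\ge\|z_i-z_j\|^2-\frac{2\|z_i-z_j\|}{\varepsilon H}\ge\|z_i-z_j\|^2-4\varepsilon^{3/2}.$$
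Because $4\varepsilon^{3/2}\le\varepsilon$, we obtain $\bar c_{ij}\ge\|z_i-z_j\|^2$. This proves (3).

Finally,
$$(h_i-h_j)^2=2\iint_{-H\le s<t\le H}\big(\mathbf 1[h_i\le s]\,\mathbf 1[h_j\ge t]+\mathbf 1[h_i\ge t]\,\mathbf 1[h_j\le s]\big)\,ds\,dt.$$
This representation has mass $8H^2$. The remaining terms of $c_{ij}$ come from $(U,V)$, $(V,U)$ and $(V,V)$, with total mass $2+\varepsilon$. The sum is at most $\Lambda$. $\square$

**Cells.** Independently of $g$ and of each other, sample $\xi$ uniformly from $(0,1]$, standard Gaussian vectors $g_1,\dots,g_4$, and uniform shifts $\omega_1,\dots,\omega_4\in[0,1]$. Give vertex $i$ the label
$$\Big(\big\lfloor\sqrt{\xi/\delta}\,\langle g_k,v_i\rangle+\omega_k\big\rfloor\Big)_{k=1}^4.$$
A *cell* is a maximal set of vertices with the same label. Write $P(i)$ for the cell of $i$, and $i\sim j$ if $P(i)=P(j)$.

Given $\xi$, the probability that $i\sim j$ is $\kappa(\xi\ell_{ij}/\delta)$, where
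$$\kappa(y)=\big(\mathbb E(1-\sqrt y\,|\gamma|)_+\big)^4,\qquad\gamma\sim N(0,1).$$
The function $\kappa$ is nonincreasing. Jensen's inequality and the bound $(2\pi)^{-1/2}$ on the Gaussian density give
$$(1-\sqrt y)_+^4\le\kappa(y)\le\min\{1,(2\pi y)^{-2}\}.\tag{7}$$
Define $c_0=\int_0^\infty\kappa$. By (7), it is finite and at least $\int_0^1(1-\sqrt y)^4\,dy=1/15$.

**Lemma B.2.** For every pair $ij$:

1. $\ell_{ij}\Pr[i\sim j]\le c_0\delta$.
2. If $\ell_{ij}\ge\delta/\varepsilon$, then $\ell_{ij}\Pr[i\sim j]\ge(1-\varepsilon)c_0\delta$.
3. If $\ell_{ij}<\delta/\varepsilon$, then $\Pr[i\sim j]\ge c_0\varepsilon/2$.

Moreover,
$$\mathbb E\Big[\sqrt\xi\sum_{\text{cells }P}\sqrt{n/|P|}\sum_{\{i,j\}\subseteq P}\ell_{ij}\Big]\le\frac{\delta n^2}{2\pi}.\tag{8}$$

*Proof.* Integrating over $\xi$ gives
$$\ell_{ij}\Pr[i\sim j]=\delta\int_0^{\ell_{ij}/\delta}\kappa,$$
which proves item 1. Item 2 follows because $\int_{1/\varepsilon}^\infty\kappa\le\varepsilon/(4\pi^2)\le\varepsilon c_0$. The collision probability is nonincreasing in $\ell_{ij}$, so item 3 follows from item 2 at $\ell_{ij}=\delta/\varepsilon$.

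For (8), the Cauchy–Schwarz inequality gives
$$\sum_P\sqrt{n/|P|}\sum_{\{i,j\}\subseteq P}\ell_{ij}=\frac{\sqrt n}2\sum_i\frac{\sum_{j\in P(i)}\ell_{ij}}{\sqrt{|P(i)|}}\le\frac{\sqrt n}2\sum_i\Big(\sum_{j\in P(i)}\ell_{ij}^2\Big)^{1/2}.$$
Given $\xi$, (7) shows that $\sum_{j\in P(i)}\ell_{ij}^2$ has expectation at most $n(\delta/(2\pi\xi))^2$. By Jensen's inequality, the last display then has conditional expectation at most $\delta n^2/(4\pi\xi)$. Multiply by $\sqrt\xi$ and use $\mathbb E\,\xi^{-1/2}=2$. $\square$

### B.2 The feedback matrix

*Proof of Lemma 4.5.* Put $\theta=\varepsilon\sqrt\xi/\Lambda$, and for each cell $P$ put $\eta_P=\eta\big(1+\theta\sqrt{n/|P|}\big)$. The oracle returns $M=L^+-L^-$, where
$$L^+=\sum_{ij\in F,\ i\sim j}c_{ij}L_{ij},\qquad L^-=\sum_P\eta_P\sum_{\{i,j\}\subseteq P}c_{ij}L_{ij}.$$
Lemma B.1 gives (3). It remains to check the width, the running time and (4).

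*Width and time.* We have $\|L^+\|\le2\Lambda D\le\zeta$ and $\|L^-\|\le\max_P\Lambda\eta_P|P|\le2\Lambda d\le\zeta$. The matrix $L^+$ involves at most $m$ edges. For $L^-$, write $c_{ij}=f_i+f_j-2h_ih_j$ with $f_i=h_i^2+\mathbf 1_U(i)+\varepsilon/2$. The block of a cell $P$ is then a diagonal matrix plus a matrix of rank at most $3$, and can be applied to a vector in time $O(|P|)$. Sampling requires five projections and a sort.

*The learner's loss.* The prices are independent of the cells, and all edges of $F$ are long. By item 2 of Lemma B.2,
$$\mathbb E\langle L^+,Y\rangle\ge(1-\varepsilon)c_0\delta\,\bar c(F).\tag{9}$$
For $L^-$, split $\eta_P$ into its two terms. Bound the first by item 1 of Lemma B.2, and the second by $c_{ij}\le\Lambda$ and (8). This gives
$$\mathbb E\langle L^-,Y\rangle\le c_0\delta\,\eta\,\bar c(\mathcal K)+\frac{\varepsilon\delta\alpha}{2\pi}\le c_0\delta\big(\eta\,\bar c(\mathcal K)+3\varepsilon\alpha\big).\tag{10}$$

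*The planted cut's loss.* Fix all random choices and a cell $P$. Apply (1) with $s=|P|$ to the sets $S\cap A\cap P$ and $T\cap B\cap P$. Integrating against the measure $\nu$ of Lemma B.1 gives
$$\sum_{ij\in E(A\cap P,\,B\cap P)}c_{ij}\le\eta_P\sum_{i\in A\cap P,\ j\in B\cap P}c_{ij}+\frac{12\Lambda|P|}\theta.$$
Summing over cells,
$$\sum_{ij\in E(A,B),\ i\sim j}c_{ij}\le x_A^{\mathsf T}L^-x_A+\frac{12\Lambda n}\theta.$$
The sets $F\cap E(A,B)$ and $Q$ are disjoint subsets of $E(A,B)$. The first contributes exactly $x_A^{\mathsf T}L^+x_A$ to the left side. Therefore
$$-x_A^{\mathsf T}Mx_A\ge\sum_{ij\in Q,\ i\sim j}c_{ij}-\frac{12\Lambda n}\theta.$$
Now use $c_{ij}\ge\varepsilon$, item 3 of Lemma B.2, the identity $\mathbb E[1/\theta]=2\Lambda/\varepsilon$, and (2):
$$\mathbb E\big[-x_A^{\mathsf T}Mx_A\big]\ge\frac{c_0\varepsilon^2}2|Q|-\frac{24\Lambda^2n}\varepsilon\ge c_0\delta\Big(\frac{\varepsilon^2}{2\delta}|Q|-\varepsilon\alpha\Big).\tag{11}$$
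Inequalities (9), (10) and (11) together give (4). $\square$

## C Hardness at low density

The adversary can hide in the model any graph whose planted cut is a small enough matching.

**Lemma C.1.** Fix $a>0$ and let $\eta n^2\to\infty$. Suppose a graph $G^*$ on $n$ vertices has an $a$-balanced cut that is a matching with at most $a^2\min(\eta n^2,n)/8$ edges. Then some adversary in Model 1.1, using the same side sizes, produces a distribution within total variation distance $o(1)$ of a uniformly random relabelling of $G^*$.

*Proof.* The adversary picks $A$ uniformly among sets of the right size. We first show that the random edges contain a matching of the required size with probability $1-o(1)$. By monotonicity, assume $\eta\le1/n$.

Match the vertices of $A$ greedily, one at a time. While fewer than $an/2$ pairs are matched, each new vertex has a free neighbour with probability at least $1-e^{-\eta an/2}\ge\eta an/4$. A Chernoff bound gives at least $a^2\eta n^2/8$ matched pairs with probability $1-o(1)$.

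When this happens, the adversary picks a uniformly random bijection from $V(G^*)$ to $[n]$ that maps the two sides to $A$ and $B$ and maps the cut edges to random edges. It adds the images of the inner edges and deletes all unused random edges. Conditioned on success, the law of the bijection is invariant under permutations of $[n]$, so it is uniform. $\square$

The following statement is derived in [Bon26, Lemma 3] from the reduction of [Ope26]. Both are recent preprints, so we list it as an assumption. It is used only for Theorem 1.3.

**Statement C.2.** For every integer $h\ge1$ there are a constant $W$ and a polynomial-time map from 3-CNF formulas to graphs $J$ with nonnegative rational edge weights of total at most $W$, such that the following holds with $\nu=|V(J)|$.

- If the formula is satisfiable, $J$ has a $\frac1{40000}$-balanced cut of weight at most $1$.
- Otherwise, every cut $(X,\bar X)$ of $J$ has weight at least $h|X||\bar X|/\nu^2$.

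*Proof of Theorem 1.3.* Put $a=10^{-5}$ and choose $h>128C/(a^2b)$. Take $W$ from Statement C.2. Choose an integer $\Gamma\ge\max\{16/a^2,\ 8(W+1)/b\}$, and set $d=16/(a^2\Gamma)\le1$.

Given a formula of size $N$, construct $J$ and put $t=N\nu^2$. Replace each edge of weight $w_e$ by $\lceil tw_e\rceil$ parallel edges. This creates $m'\le(W+1)t$ edges in all. Replace each vertex $u$ by a clique on $\Gamma t/\nu+\deg(u)$ vertices, where $\deg(u)$ is its degree in this multigraph. Attach the edges at $u$ to distinct vertices of its clique. The resulting graph $G^*$ has $n=\Gamma t+2m'$ vertices, and $2m'\le b\Gamma t/4$. In particular, $\Gamma t\le n\le2\Gamma t$.

Suppose the formula is satisfiable. Then $G^*$ has an $a$-balanced cut that is a matching with at most $t+\nu^2\le2t\le a^2dn/8$ edges. Run the hypothetical algorithm on a random relabelling of $G^*$, trying every value of $|A|$ if it requires one. By Lemma C.1, with probability at least $2/3-o(1)$ it finds a $b$-balanced cut of value at most $Cdn\le32Ct/a^2$.

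Conversely, suppose $G^*$ has such a cut. In each clique, move the minority to the majority side. Each moved vertex had at least $\Gamma t/(2\nu)\ge1$ cut edges inside its clique, and has at most one edge leaving the clique. So the value does not increase, and only $O(\nu)=o(n)$ vertices move.

The new cut comes from a cut of $J$ of weight at most $32C/a^2$. Since $2m'\le b\Gamma t/4$, that cut has at least $b\nu/2$ vertices on each side once $N$ is large. If the formula were unsatisfiable, its weight would be at least $hb/4>32C/a^2$, a contradiction.

The algorithm would therefore decide satisfiability in randomized polynomial time. $\square$
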